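\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{Exm}{Examples}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}_X}
\newcommand{\WW}{\mathcal{W}_X}
\newcommand{\ML}{\mathcal{M}_\Lambda}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Heat kernels for rough coefficients]{Non-divergence operators
structured on nilpotent H\"ormander vector fields: heat kernels and
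Gaussian bounds for rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\dots,X_m$ be complete H\"ormander vector fields generating a
nilpotent Lie algebra; neither homogeneity nor translation invariance is
required. We study $\HH=\sum a_{i,j}(t,x)X_iX_j-\partial_t$, where the
uniformly positive matrix $(a_{i,j})$ is only measurable in $t$, and the Dini
integral of its mean oscillation in $x$ around a point converges uniformly
with respect to that point. This condition is strictly weaker than Dini mean
oscillation, already in the Euclidean case. We construct a unique global heat
kernel $\Gamma$, and prove two-sided Gaussian bounds for $\Gamma$ and upper
Gaussian bounds for $X_i\Gamma$, $X_iX_j\Gamma$, $\partial_t\Gamma$. The bounds
hold for all times, with a polynomial loss that cannot be avoided in general.
We also solve the Cauchy problem and prove scale-invariant Harnack inequalities.
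\end{abstract}
\maketitle

\section{Introduction}

Let $X=\{X_1,\dots,X_m\}$ be a H\"ormander system of smooth real vector fields.
For $\Lambda\ge1$, let $\ML$ be the set of symmetric $m\times m$ matrices with
eigenvalues in $[\Lambda^{-1},\Lambda]$. This paper concerns the heat kernel of
\begin{equation}\label{H}
\HH=\HH_A:=\sum_{i,j=1}^m a_{i,j}(t,x)X_iX_j-\partial_t,
\qquad A(t,x)=(a_{i,j}(t,x))\in\ML .
\end{equation}

For coefficients that are H\"older continuous in $(t,x)$, the theory rests on
Levi's parametrix method. On Carnot groups, Bonfiglioli, Lanconelli and
Uguzzoni \cite{BLU} constructed the kernel with its Gaussian bounds, and the
Harnack inequality followed in \cite{BU}; see also \cite{PR}. Bramanti,
Brandolini, Lanconelli and Uguzzoni \cite{BBLU} obtained results of a local
nature for general H\"ormander systems. Biagi and Bramanti
\cite[Thm.\,1.2]{BB} proved global results for vector fields in $\R^n$ that are
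$1$-homogeneous under a family of dilations but need not be left invariant.
Their bounds hold on strips $0<t-s\le T$, with constants depending on $T$ in an
unspecified way.

Less is known below H\"older regularity. On Carnot groups, Faini \cite{Fa}
treated coefficients whose modulus of continuity $\omega$ in $(t,x)$ satisfies
a double Dini condition, which for $\omega(r)=|\log r|^{-p}$ means $p>2$.
Bramanti \cite{Br}, following work of Krylov \cite{Kr}, proved spatial
regularity for measurable coefficients depending only on $t$, and proposed the
study of coefficients that are measurable in $t$ and moderately regular in $x$.
In the Euclidean case $X_i=\partial_{x_i}$, two-sided Gaussian bounds are known
for coefficients of \emph{Dini mean oscillation in $x$} ($\mathrm{DMO}_x$), by
work of Dong, Escauriaza, Kim, Lee and Sakellaris \cite{DEK,DKL1,KLS,DKL2}. The
Euclidean lower bounds use the Krylov--Safonov theory, which to our knowledge
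is not available for \eqref{H}.

Our aim is to extend the theorem of Biagi and Bramanti to a class of
coefficients larger than $\mathrm{DMO}_x$, to all times, and to vector fields
without homogeneity. We work on a connected smooth manifold $M$, with a fixed
point $o$, and assume:
\begin{description}
\item[(H.1)] $X_1,\dots,X_m$ are complete and generate a nilpotent Lie algebra,
of step $\kappa$;
\item[(H.2)] this Lie algebra spans the tangent space at every point of $M$.
\end{description}
Up to a factor, there is then exactly one smooth positive measure $\mu$
preserved by the flows of the $X_i$ (see Section~\ref{sec.prel}). We write
$d_X$ for the control distance, with controls measured in the Euclidean norm,
and $B_X(x,r)$ for its balls.

\begin{Exm}
(1) The homogeneous H\"ormander systems of \cite{BB} satisfy (H.1)--(H.2).
They are divergence free, so $\mu$ is Lebesgue measure.

(2) In $\R^2$, take $X_1=\partial_{x_1}$ and $X_2=(x_1^2-1)\partial_{x_2}$. No
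dilations make this system homogeneous, since the set where it degenerates is
disconnected.

(3) Left-invariant H\"ormander systems on any connected nilpotent Lie group,
stratified or not, are admissible, as are the induced systems on nilmanifolds.
\end{Exm}

\begin{definition}
Let $f$ be a bounded measurable function on $\R\times M$, scalar or matrix
valued, and let $f_{x,r}(\tau)$ be the $\mu$-average of $f(\tau,\cdot)$ on
$B_X(x,r)$. We set
\begin{gather*}
\omega_f(t,x;r):=\frac{1}{2r^2\mu(B_X(x,r))}\int_{t-r^2}^{t+r^2}\!
\int_{B_X(x,r)}|f(\tau,y)-f_{x,r}(\tau)|\,d\mu(y)\,d\tau,\\
\DD_f(R):=\sup_{(t,x)}\int_0^R\omega_f(t,x;r)\,\frac{dr}{r}.
\end{gather*}
We write $f\in\KK$ if $\DD_f(R)\to0$ as $R\to0$.

For $\Omega\subseteq\R\times M$ open, $\WW(\Omega)$ is the space of continuous
functions $u$ whose distributional derivatives $X_iu$, $X_iX_ju$ are continuous
and for which $\partial_tu\in L^\infty_{\rm loc}(\Omega)$. Equations for such
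functions are understood almost everywhere.
\end{definition}

The condition $f\in\KK$ involves no regularity in $t$. The $\mathrm{DMO}_x$
condition reads $\int_0^1\sup_{(t,x)}\omega_f(t,x;r)\,dr/r<\infty$, with the
supremum \emph{inside} the integral, and so it implies $f\in\KK$. In
particular, Dini continuity in $x$, uniformly in $t$, is enough.

A constant is called \emph{structural} if it depends only on $m,\kappa,\Lambda$.
We put
\[
\EE_a(x,y,\tau):=\frac{1}{\mu(B_X(x,\sqrt\tau))}
\exp\Big(-\frac{d_X(x,y)^2}{a\tau}\Big).
\]
Vector fields applied to a kernel $\Gamma(t,x;s,y)$ always act on $x$.

\begin{theorem}[Heat kernel for $\HH$]\label{main}
Assume \emph{(H.1)--(H.2)}. There are structural constants
$\eps_0,\mathbf c,\nu,\delta>0$ with the following property. Let $A\in\KK$ take
values in $\ML$, and choose any $R\in(0,\infty]$ with $\DD_A(R)\le\eps_0$. Then
there is a unique function $\Gamma=\Gamma(t,x;s,y)$ on $(\R\times M)^2$ such
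that:
\begin{enumerate}
\item $\Gamma\ge0$, $\Gamma=0$ for $t\le s$, and $\Gamma$, $X_i\Gamma$,
$X_iX_j\Gamma$ are jointly continuous off the diagonal.

\item Away from $(s,y)$, the function $\Gamma(\cdot\,;s,y)$ is of class $\WW$
and $\HH\Gamma(\cdot\,;s,y)=0$. For every bounded continuous $\varphi$,
\[
\lim_{t\downarrow s}\int_M\Gamma(t,x;s,y)\varphi(x)\,d\mu(x)=\varphi(y).
\]

\item Let $\tau=t-s>0$ and $\Theta(\tau):=\mathbf c\,(1+\tau/R^2)^\nu$. Then
\begin{align*}
&\mathrm{(i)}&&\Theta(\tau)^{-1}\EE_{1/\mathbf c}(x,y,\tau)\le\Gamma(t,x;s,y)
\le\Theta(\tau)\,\EE_{\mathbf c}(x,y,\tau),\\
&\mathrm{(ii)}&&|X_i\Gamma(t,x;s,y)|\le
\Theta(\tau)\,\tau^{-1/2}\,\EE_{\mathbf c}(x,y,\tau),\\
&\mathrm{(iii)}&&|X_iX_j\Gamma(t,x;s,y)|+|\partial_t\Gamma(t,x;s,y)|\le
\Theta(\tau)\,\tau^{-1}\,\EE_{\mathbf c}(x,y,\tau),
\end{align*}
where the bound on $\partial_t\Gamma$ holds for a.e.\ $(t,x)$.

\item Let $s\in\R$, $T>0$, $\beta\ge0$ and $\beta T<\delta$. Let $f\in\KK$, and
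let $g\in C(M)$ satisfy $|g|\le Ne^{\beta d_X(o,\cdot)^2}$ for some $N$. Then
\[
u(t,x)=\int_M\Gamma(t,x;s,y)g(y)\,d\mu(y)
-\int_s^t\!\!\int_M\Gamma(t,x;\tau,y)f(\tau,y)\,d\mu(y)\,d\tau
\]
defines a function in $\WW((s,s+T)\times M)\cap C([s,s+T]\times M)$ with
$\HH u=f$ and $u(s,\cdot)=g$. It is the only such function satisfying
$|u|\le N'e^{\beta'd_X(o,\cdot)^2}$ for some $N',\beta'$.

\item For $s<\tau<t$ one has $\int_M\Gamma(t,x;s,y)\,d\mu(y)=1$ and
\[
\Gamma(t,x;s,y)=\int_M\Gamma(t,x;\tau,z)\,\Gamma(\tau,z;s,y)\,d\mu(z).
\]
\end{enumerate}
\end{theorem}

The inequality $\DD_A(R)\le\eps_0$ is no restriction on $A\in\KK$: it only fixes
a length scale. If it holds with $R=\infty$, the bounds are uniform in time.
Under the hypotheses of \cite{BB}, uniqueness shows that $\Gamma$ is the kernel
constructed there. In Section~\ref{sec.sharp} we show that $\KK$ is strictly
larger than $\mathrm{DMO}_x$, so that Theorem~\ref{main} also extends the
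Euclidean Gaussian bounds quoted above. We show there, too, that no non-Dini
modulus of continuity suffices, and that one cannot take $\nu=0$. (In the
Euclidean case, large-time bounds in terms of adjoint solutions are due to
Escauriaza \cite{Es}.) The Harnack inequalities are stated in
Section~\ref{sec.Har}.

The proof compares $\HH$ with the operator whose matrix at time $\tau$ is the
average of $A(\tau,\cdot)$ on $B_X(x_0,|\tau-t_0|^{1/2})$. With $(t_0,x_0)$ at
the pole and with dyadic radii, this device appears in Dong, Kim and Lee
\cite[Lem.\,3.3]{DKL2}, who use it to deduce an integral lower bound from an
upper bound already known under $\mathrm{DMO}_x$. Lemmas~\ref{osc}
and~\ref{pole} below are close to their computation. Here we freeze at both
arguments of $\Gamma$, and the two resulting inequalities close on each other.
They produce the upper bounds themselves, derivatives included, and each
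involves the oscillation of $A$ around one point at a time. Two further
ingredients are needed in the subelliptic setting: kernel estimates for
matrices depending only on time (Section~\ref{sec.time}), and a barrier that
replaces the Krylov--Safonov theorem (Lemma~\ref{spread}). The H\"older theory
on Carnot groups is used only qualitatively.

\section{Notation and preliminary results}\label{sec.prel}

The letters $C,c$ denote positive structural constants, which may change from
line to line; further dependences are shown by subscripts. For
$I=(i_1,\dots,i_k)$ we put $X^I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$. We write
$X^ku$ for the array of the $X^Iu$ with $|I|=k$, and
$A:X^2u=\sum a_{i,j}X_iX_ju$. We shall use the iteration lemma
\cite[Ch.\,V, Lem.\,3.1]{Gi}: if $\Phi\ge0$ is bounded on $[a,b]$ and
$\Phi(r)\le\frac12\Phi(r')+K(r'-r)^{-N}$ for $a\le r<r'\le b$, then
$\Phi(a)\le C_NK(b-a)^{-N}$.

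\subsection{Lifting to a Carnot group}
Let $\G$ be the free Carnot group of step $\kappa$ with left-invariant
generators $\widehat X_1,\dots,\widehat X_m$. It has identity $e$, dilations
$\delta_\lambda$, homogeneous dimension $Q$, control distance $d$ and balls
$B(z,r)$. We put $|z|=d(e,z)$ and normalize Haar measure by $|B(z,r)|=r^Q$.

By Palais' theorem \cite{Pa}, a finite-dimensional Lie algebra generated by
complete vector fields integrates to a group action. Hence the homomorphism
$\widehat X_i\mapsto X_i$ comes from a smooth right action of $\G$ on $M$, which
is transitive by (H.2). The map $\pi(z):=o\cdot z$ is a surjective submersion.
Its fibres are the cosets $\G_oz$ of the stabilizer $\G_o$ of $o$, and
\begin{equation}\label{lift}
\widehat X_i(u\circ\pi)=(X_iu)\circ\pi,\qquad \pi(B(z,r))=B_X(\pi z,r).
\end{equation}
The second identity holds because horizontal curves project and lift with the
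same controls. The groups $\G$ and $\G_o$ are nilpotent, hence unimodular. So
\cite[\S2.6]{Fo} $M$ has an invariant measure $\mu$, unique up to a factor, and
for a suitable Haar measure $dh$ on $\G_o$,
\begin{equation}\label{weil}
\int_\G F(w)\,dw=\int_M\Big(\int_{\G_o}F(hw)\,dh\Big)d\mu(\pi w).
\end{equation}
The next lemma is a version of familiar estimates for the fibres of a lifting;
compare \cite{SC,Ma,BBG}.

\begin{lemma}\label{fibre}
Let $z,w\in\G$, $x=\pi z$, $y=\pi w$, $r,\tau>0$ and $\lambda\ge1$. Then:
\begin{enumerate}
\item $\mu(B_X(x,\lambda r))\le(3\lambda)^Q\mu(B_X(x,r))$;
\item $\DD_{\widehat f}\le2\cdot3^Q\,\DD_f$, where
$\widehat f(t,\cdot):=f(t,\cdot)\circ\pi$;
\item $c\,\EE_{1/2}(x,y,\tau)\le\tau^{-Q/2}\int_{\G_o}e^{-d(z,hw)^2/\tau}dh
\le C\,\EE_2(x,y,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z$, and let $v(w,r)$ be the measure of $\{h\in\G_o:d(z,hw)<r\}$. It
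vanishes unless $y\in B_X(x,r)$. In that case pick $h_0$ with $d(z,h_0w)<r$.
Then $d(hw,hh_0^{-1}z)<r$ for all $h$, so $v(w,r)\le v(z,2r)\le v(w,3r)$.
Integrating over $y\in B_X(x,r)$ and using \eqref{weil}, we obtain
\[
r^Q\le v(z,2r)\,\mu(B_X(x,r))\le(3r)^Q,\qquad
v(w,r)\le\frac{(3r)^Q}{\mu(B_X(x,r))}.
\]
Since $v(z,\cdot)$ is nondecreasing, (1) follows. By \eqref{weil}, the average
of $|F\circ\pi|$ on $B(z,r)$ is at most $3^Q$ times that of $|F|$ on $B_X(x,r)$.
Taking $F=f(t,\cdot)-f_{x,r}(t)$ gives (2).

For the upper bound in (3), extract the factor $e^{-d_X(x,y)^2/(2\tau)}$ using
$d(z,hw)\ge d_X(x,y)$, and sum over dyadic shells using
$v(w,2^k\sqrt\tau)\le C2^{kQ}\tau^{Q/2}/\mu(B_X(x,\sqrt\tau))$. For the lower
bound, choose $w$ in its fibre so that $d(z,w)<d_X(x,y)+\sqrt\tau$. Then
$d(z,hw)<d_X(x,y)+3\sqrt\tau$ on the set where $d(z,hz)<2\sqrt\tau$, whose
measure is $v(z,2\sqrt\tau)$.
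\end{proof}

\emph{From here until the last step of the proof of Theorem~\ref{main} we take
$M=\G$}, and we write $X_i$ for $\widehat X_i$.

\subsection{The maximum principle}
Fix $0\le\phi\in C_0^\infty(B(e,1))$ with $\int\phi=1$ and
$\phi(w^{-1})=\phi(w)$. Put $\phi_\eps=\eps^{-Q}\phi\circ\delta_{1/\eps}$ and
\[
J_\eps v(x):=\int v(xw)\phi_\eps(w)\,dw=\int v(y)\phi_\eps(y^{-1}x)\,dy .
\]
For $|I|\ge1$ and every constant $a$,
\begin{equation}\label{moll}
|X^IJ_\eps v(x)|\le C_I\,\eps^{-Q-|I|}\int_{B(x,\eps)}|v-a|.
\end{equation}
If $\psi$ is $\lambda$-Lipschitz for $d$, then $\tilde\psi=J_{1/\lambda}\psi$
satisfies $|\tilde\psi-\psi|\le1$, $|X\tilde\psi|\le C\lambda$ and
$|X^2\tilde\psi|\le C\lambda^2$. Hence, for a structural $C_0$ and all
$\ML$-valued $A$,
\begin{equation}\label{super}
w_\psi:=\exp\big(\tilde\psi+C_0\lambda^2(t-s)\big)
\quad\text{satisfies}\quad\HH_Aw_\psi\le0 .
\end{equation}

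\begin{lemma}\label{max}
Let $A$ be measurable and $\ML$-valued, and let $D\subseteq\G$ be open. Let
$u\in\WW((s,s')\times D)\cap C([s,s']\times\overline D)$ satisfy $\HH_Au\ge0$,
with $u\le0$ where $t=s$ or $x\in\partial D$. If $D$ is bounded, or if $D=\G$
and $u\le Ne^{\beta|x|^2}$ for some $N,\beta>0$, then $u\le0$.
\end{lemma}

\begin{proof}
Let $D$ be bounded. If the claim fails, there are $\eps>0$ and $s''<s'$ such
that $u_\eps=u-\eps(t-s)$ has a positive maximum on $[s,s'']\times\overline D$,
at a point $(t_0,x_0)$ with $t_0>s$, $x_0\in D$. The symmetric part of $X^2u$ is
nonpositive there. By continuity of $X^2u$, we get
$\partial_tu_\eps\le A:X^2u-\eps\le-\eps/2$ a.e.\ near $(t_0,x_0)$. Thus
$u_\eps(\cdot,x_0)$ is strictly decreasing near $t_0$, a contradiction.

If $D=\G$, compare $u$ on $B(e,L)$ with $Ne^{1-\beta L^2}w_\psi$, where
$\psi=2\beta L|\cdot|$. This gives
\[
u(t,x)\le N\exp\big(2-\beta L^2+2\beta L|x|+4C_0\beta^2L^2(t-s)\big).
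\]
Letting $L\to\infty$, we get $u\le0$ for $t-s\le1/(8C_0\beta)$. Now iterate in
time.
\end{proof}

\subsection{Regular coefficients}
We call a function on $\R\times\G$ \emph{regular} if it is bounded and H\"older
continuous, with some exponent $\alpha\in(0,1)$, for the distance
$d(x,y)+|t-s|^{1/2}$. Regular coefficient matrices are always taken
$\ML$-valued. A solution $u$ is \emph{classical} if $u,Xu,X^2u,\partial_tu$ are
locally H\"older continuous. We use the following known result.

\begin{theorem}[{\cite{BLU}; see also \cite[Thm.\,1.2]{BB}}]\label{known}
If $A$ is regular, $\HH_A$ has a kernel $\Gamma_A\ge0$ which is continuous off
the diagonal, vanishes for $t\le s$, and satisfies the reproduction formula. The
function $\Gamma_A(\cdot\,;s,y)$ is a classical solution of $\HH_Au=0$ off
$(s,y)$. For each $T>0$ there is $K=K(A,T)$ such that
\begin{equation}\label{qual}
|X^I\Gamma_A(t,x;s,y)|\le K(t-s)^{-\frac{Q+|I|}2}e^{-\frac{d(x,y)^2}{K(t-s)}}
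\qquad(|I|\le2,\ 0<t-s\le T).
\end{equation}
Put $P^A_{t,s}g(x)=\int\Gamma_A(t,x;s,y)g(y)\,dy$. If $g$ is bounded and
continuous and $f$ is regular, then
$P^A_{t,s}g-\int_s^tP^A_{t,\tau}f(\tau)\,d\tau$ is a classical solution of
$\HH_Au=f$ for $t>s$, and takes the initial value $g$ continuously.
\end{theorem}

We use \eqref{qual} only to justify limits and to know that certain suprema are
finite. By Lemma~\ref{max}, $P^A_{t,s}1=1$, and $\Gamma_A$ transforms in the
natural way under left translations and parabolic dilations of $A$. We record
three more consequences.

First, comparing $P^A_{t,s}\min\{e^\psi,L\}$ with a multiple of $w_\psi$ and
letting $L\to\infty$, we get
\begin{equation}\label{expm}
P^A_{t,s}e^\psi\le e^{2+C_0\lambda^2(t-s)}e^\psi
\qquad\text{for every $\lambda$-Lipschitz }\psi .
\end{equation}

Second, let $w$ be of class $\WW$ on an open strip containing $[s,t]\times\G$,
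with $w$, $Xw$, $\HH_Aw$ bounded on $[s,t]\times\G$. Then
\begin{equation}\label{duh}
w(t)=P^A_{t,s}w(s)-\int_s^tP^A_{t,\tau}(\HH_Aw)(\tau)\,d\tau .
\end{equation}
For $w\in C_0^\infty$ this follows from Theorem~\ref{known} and
Lemma~\ref{max}. It extends to $w$ with compact support in $x$ by mollifying
with time translations and left translations, which commute with $\partial_t$
and the $X_i$. In general, multiply $w$ by a cutoff $\chi\circ\delta_{1/L}$ and
let $L\to\infty$.

Third, let $F$ be bounded, and locally $\alpha$-H\"older in $x$ uniformly in
$\tau\in[s,t]$. Since $\int X^I\Gamma_A\,dy=0$ for $|I|=1,2$, we may subtract
$F(\tau,x)$ under the integral and get
\begin{equation}\label{diff}
X^IP^A_{t,\tau}F(\tau)(x)=O\big((t-\tau)^{(\alpha-|I|)/2}\big)
\end{equation}
locally uniformly in $x$, and uniformly if $F$ is regular. So
$\int_s^tP^A_{t,\tau}F(\tau)\,d\tau$ can be differentiated twice under the
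$\tau$-integral.

The next lower bound does not depend on the regularity of $A$. Its barrier is a
horizontal version of the slanted-cylinder barriers used in the Krylov--Safonov
theory \cite{KS}.

\begin{lemma}\label{spread}
There is a structural $\nu_0>0$ such that, for $A$ regular, $T=t-s$ and
$0<r\le\sqrt T$,
\[
P^A_{t,s}\one_{B(y,r)}(x)\ge c\,(r/\sqrt T)^{\nu_0}\,e^{-Cd(x,y)^2/T}.
\]
\end{lemma}

\begin{proof}
We first show that, for a structural $c_0\in(0,1)$ and all $\tau,y,r$,
\begin{equation}\label{double}
P^A_{\tau+r^2,\tau}\one_{B(y,r)}\ge c_0\one_{B(y,2r)} .
\end{equation}
We may assume $\tau=0$, $y=e$, $r=1$. Fix $\chi\in C_0^\infty(B(e,1))$ with
$0\le\chi\le1=\chi(e)$. Choose a structural integer $k\ge1$ such that
$|S:X^2[\chi(\cdot\,\xi^{-1})]|\le k/2$ whenever $|\xi|\le2$ and $S\in\ML$.
Given $|x|<2$, let $\xi:[0,1/k]\to B(e,2)$ be a horizontal curve from $e$ to $x$
with control $b$, $|b|\le2k$. Set
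\[
\varphi(t,z)=\chi(z\,\xi(t)^{-1})-kt/2,\qquad
w=e^{-2\Lambda k^2t}\varphi_+^3 .
\]
Then $\partial_t\varphi=-b\cdot X\varphi-k/2$, and $w$ is of class $\WW$. Where
$\varphi>0$ we have
\begin{align*}
e^{2\Lambda k^2t}\HH_Aw&=6\varphi\langle AX\varphi,X\varphi\rangle
+3\varphi^2\big(A:X^2\varphi+\tfrac k2+b\cdot X\varphi\big)
+2\Lambda k^2\varphi^3\\
&\ge\varphi\big(6\Lambda^{-1}|X\varphi|^2-6k\varphi|X\varphi|
+2\Lambda k^2\varphi^2\big)\ge0 ,
\end{align*}
and elsewhere $\HH_Aw=0$. Since $w(0)\le\one_{B(e,1)}$, Lemma~\ref{max} gives
$P^A_{1/k,0}\one_{B(e,1)}(x)\ge w(1/k,x)=e^{-2\Lambda k}/8$. Using this on $k$
consecutive time intervals proves \eqref{double}.

Now let $J\ge1$ be the least integer for which
$r_0:=\big(\frac{3T}{2(4^J-1)}\big)^{1/2}\le r$. Then $2^J\le C\sqrt T/r$.
Applying \eqref{double} with radii $2^jr_0$, $0\le j<J$, takes total time $T/2$
and yields $P^A_{s+T/2,s}\one_{B(y,r)}\ge c_0^J\one_{B(y,\sqrt T)}$. Next put
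$\ell=1+\lfloor2d(x,y)^2/T\rfloor$ and $\sigma^2=T/(2\ell)$. On a geodesic there
are points $y=x_0,\dots,x_\ell=x$ with $d(x_j,x_{j+1})\le\sigma$, so that
$B(x_{j+1},\sigma)\subseteq B(x_j,2\sigma)$. After $\ell$ more applications of
\eqref{double} we obtain $P^A_{t,s}\one_{B(y,r)}(x)\ge c_0^{J+\ell}$.
\end{proof}

\section{Uniform bounds for operators with coefficients depending only on time}
\label{sec.time}

Let $S=S(t)$ be a regular matrix independent of $x$. By translation invariance,
\[
\Gamma_S(t,x;s,y)=\gamma^S_{t,s}(y^{-1}x),\qquad\int\gamma^S_{t,s}=1\quad(t>s).
\]
We need estimates in which the H\"older norm of $S$ does not appear.

\begin{theorem}\label{model}
\emph{(1)} The function $\gamma^S_{t,s}$ is smooth and, for every $I$,
\[
|X^I\gamma^S_{t,s}(z)|\le C_I\,\sigma^{-Q-|I|}e^{-2|z|/\sigma},
\qquad\sigma=\sqrt{t-s}.
\]
\emph{(2)} Let $S_k,S_k'$ be matrices as above with $S_k-S_k'\to0$ a.e., and let
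$(t_k,s_k)\to(t,s)$ with $t>s$. Then
$X^I\big(\gamma^{S_k}_{t_k,s_k}-\gamma^{S'_k}_{t,s}\big)\to0$ uniformly on $\G$,
for every $I$.
\end{theorem}

The proof relies on an interior estimate. As in \cite{Br}, we use the fact that
right-invariant derivatives commute with $\HH_S$. We write
$\QQ_r(t,x)=(t-r^2,t)\times B(x,r)$.

\begin{lemma}\label{interior}
Let $h\in\WW$ solve $\HH_Sh=0$ on an open strip containing
$[t-r^2,t]\times\G$. Then $h(t,\cdot)$ is smooth and
\[
|X^Ih(t,x)|\le C_I\,r^{-Q-|I|}\,\Sigma,\qquad
\Sigma:=\sup_{t-r^2\le\tau\le t}\|h(\tau)\|_{L^1(B(x,r))}.
\]
\end{lemma}

\begin{proof}
The functions $h_\eps(t,x)=\int h(t,wx)\phi_\eps(w)\,dw$ are solutions, smooth
in $x$, and converge to $h$ locally uniformly. The estimate for $h_\eps$ and for
$h_\eps-h_{\eps'}$ implies the lemma, so we may assume that $h$ is smooth in
$x$. We may also assume $(t,x)=(0,e)$ and that the radius is $1$. We abbreviate
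$\QQ_r=\QQ_r(0,e)$.

Let $Y$ be a product of right-invariant vector fields and $v=Yh$. Then
$\partial_tv=\sum X_i(S_{i,j}X_jv)$. Testing with $v\zeta^2$, for a cutoff
$\zeta$, gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\|v(0)\|_{L^2(B(e,r))}+\|Xv\|_{L^2(\QQ_r)}\le
\frac{C}{r'-r}\|v\|_{L^2(\QQ_{r'})}\qquad(\tfrac12\le r<r'\le1).
\end{equation}
Let $r''=(r+r')/2$ and $\eps=\theta(r'-r)$ with $\theta\le1/2$. Integrating $Xv$
along a geodesic from $x$ to $xw$, and using the right invariance of Haar
measure, we find
\[
\|v-J_\eps v\|_{L^2(\QQ_r)}\le\eps\|Xv\|_{L^2(\QQ_{r''})}
\le C\theta\|v\|_{L^2(\QQ_{r'})}.
\]
Moving $Y$ onto the mollifier gives $|J_\eps v|\le C_Y\eps^{-N}\Sigma$ on
$\QQ_r$, with $N=N(Y)$. For a small structural $\theta$ we thus have
\[
\|v\|_{L^2(\QQ_r)}\le\tfrac12\|v\|_{L^2(\QQ_{r'})}+C_Y(r'-r)^{-N}\Sigma .
\]
By the iteration lemma $\|v\|_{L^2(\QQ_{3/4})}\le C_Y\Sigma$, and then
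$\|Yh(0)\|_{L^2(B(e,1/2))}\le C_Y\Sigma$ by \eqref{cacc}. Right-invariant fields
span every tangent space, so the Sobolev embedding concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
(1) By \eqref{expm}, $\int\gamma^S_{\tau,s}(w)e^{2|w|/\sigma}dw\le C$ for
$s<\tau\le t$. Hence
$\|\gamma^S_{\tau,s}\|_{L^1(B(z,\sigma/2))}\le Ce^{-2|z|/\sigma}$, and we apply
Lemma~\ref{interior} with $r=\sigma/2$.

(2) Let $\varphi\in C_0^\infty(\G)$. From (1) and
$\int X^2\gamma^S_{t,s}=0$ we get
$|X^2P^S_{t,s}\varphi|\le C_\varphi(t-s)^{-1/2}$. By the equation,
$P^S_{t,s}\varphi$ is $\frac12$-H\"older in $t\ge s$, in the supremum norm and
uniformly in $S$. By the reproduction formula it is then also
$\frac12$-H\"older in $s$. Moreover, \eqref{duh} on $[s',t]$, with
$s'\downarrow s$, gives
\[
\|P^{S_k}_{t,s}\varphi-P^{S'_k}_{t,s}\varphi\|_\infty\le
C_\varphi\int_s^t|S_k-S'_k|(\tau)\,(\tau-s)^{-1/2}d\tau\to0 .
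\]
So $\gamma^{S_k}_{t_k,s_k}-\gamma^{S'_k}_{t,s}\to0$ in the sense of
distributions. The claim follows from (1) and the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Operators with rough coefficients}

\subsection{Averages on shrinking balls}
For $f$ bounded and measurable we set
\[
f^{t,x}(\tau):=f_{x,\sqrt{|t-\tau|}}(\tau),\qquad
\eta_f(\rho):=\sum_{k\ge0}2^{-k}\DD_f(2^k\rho),\qquad
\ee_\sigma(z):=\sigma^{-Q}e^{-|z|/\sigma}.
\]
If $f$ is regular, then so is $f^{t,x}$, with $f^{t,x}(t)=f(t,x)$. Indeed, for
$r<r'$ the normalized indicators of $B(x,r)$ and $B(x,r')$ differ by at most
$2Q(r'-r)/r'$ in $L^1$. Hence
$|f_{x,r}-f_{x,r'}|\le C_f(r')^{\alpha-1}(r'-r)\le C_f(r'-r)^\alpha$.

\begin{lemma}\label{osc}
For all $(t,x)$ and $\rho>0$,
\[
\int_{|\tau-t|<\rho^2}\int_\G|f(\tau,y)-f^{t,x}(\tau)|\,
\ee_{\sqrt{|t-\tau|}}(y^{-1}x)\,dy\,\frac{d\tau}{|t-\tau|}\le C\eta_f(\rho).
\]
\end{lemma}

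\begin{proof}
Let $O(\tau,r)$ be the average of $|f(\tau,\cdot)-f_{x,r}(\tau)|$ on $B(x,r)$.
Put $\sigma=\sqrt{|t-\tau|}$ and let $r\in[\sigma,2\sigma]$. Since
$|f_{x,\sigma}-f_{x,2^kr}|\le2^{(k+1)Q}O(\tau,2^kr)$, we have
\[
\sigma^{-Q}\int_{B(x,2^kr)}|f(\tau,y)-f^{t,x}(\tau)|\,dy\le C4^{kQ}O(\tau,2^kr).
\]
Splitting $\G$ into dyadic shells, we see that the $y$-integral in the statement
is at most $C\sum_{k\ge0}4^{kQ}e^{-2^{k-1}}O(\tau,2^kr)$. Multiply by $r^{-3}$
and integrate over $r\in[\sigma,2\sigma]$, noting that
$\int_\sigma^{2\sigma}r^{-3}dr=\frac38\sigma^{-2}$. Then integrate in $\tau$.
The left-hand side of the statement is thus at most
\[
C\sum_{k\ge0}4^{kQ}e^{-2^{k-1}}\int_0^{2\rho}\int_{|\tau-t|\le r^2}
O(\tau,2^kr)\,d\tau\,\frac{dr}{r^3}.
\]
The $\tau$-integral is at most $2\cdot4^kr^2\omega_f(t,x;2^kr)$. We obtain the
bound $C\sum_k4^{k(Q+1)}e^{-2^{k-1}}\DD_f(2^{k+1}\rho)\le C\eta_f(\rho)$.
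\end{proof}

\begin{lemma}\label{approx}
Let $f_\eps(t,\cdot):=\frac1{2\eps^2}\int_{|\tau-t|<\eps^2}
J_\eps f(\tau,\cdot)\,d\tau$. Then $f_\eps$ is regular,
$f_\eps\to f$ in $L^1_{\rm loc}$, and
\begin{equation}\label{etabound}
\eta_{f_\eps}(\rho)\le C\big(\DD_f(R)+\|f\|_\infty\sqrt{\rho/R}\big)
\qquad\text{for all }\eps,\rho,R>0 .
\end{equation}
In particular, if $f\in\KK$, then $\sup_\eps\eta_{f_\eps}(\rho)\to0$ as
$\rho\to0$.
\end{lemma}

\begin{proof}
The function $f_\eps$ is bounded and Lipschitz in $t$ and $x$, and the
convergence is standard. Subtracting a function of time from $f$ changes neither
$\omega_f$ nor $\omega_{f_\eps}$. For $r\ge\eps$ we subtract $f_{x,2r}$ and use
Fubini's theorem. For $r\le\eps$ we subtract $f_{x,2\eps}$ and bound $Xf_\eps$
by \eqref{moll}. This gives
\[
\omega_{f_\eps}(t,x;r)\le C\omega_f(t,x;2r)\ \ (r\ge\eps),\qquad
\omega_{f_\eps}(t,x;r)\le C\frac r\eps\,\omega_f(t,x;2\eps)\ \ (r\le\eps).
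\]
Also $\omega_f(t,x;2\eps)\le C\omega_f(t,x;r)$ for $2\eps\le r\le4\eps$, so
$\omega_f(t,x;2\eps)\le C\DD_f(4\eps)$. Therefore
\[
\DD_{f_\eps}(\rho)\le C\DD_f(2\rho)+C\min\{1,\rho/\eps\}\DD_f(4\eps)
\le C\eta_f(\rho),
\]
and $\eta_{f_\eps}(\rho)\le C\sum_k(k+1)2^{-k}\DD_f(2^k\rho)$. Finally,
$\omega_f\le2\|f\|_\infty$ and $\log_+a\le\sqrt a$ give
$\DD_f(2^k\rho)\le\DD_f(R)+2\|f\|_\infty(2^k\rho/R)^{1/2}$, and \eqref{etabound}
follows.
\end{proof}

\subsection{A priori Gaussian bounds}
In this subsection $A$ is regular. The symbol $\eps_1$ denotes a small
structural constant, which will be decreased finitely many times. We first
freeze at the pole.

\begin{lemma}\label{pole}
If $\eta_A(\rho)\le\eps_1$ and $0<t-s\le\rho^2$, then
\begin{gather}
\int\Gamma_A(t,x;s,y)\,e^{d(x,y)/\rho}\,dx\le C,\label{mass}\\
\int\big|\Gamma_A(t,x;s,y)-\gamma^{A^{s,y}}_{t,s}(y^{-1}x)\big|\,dx
\le C\eta_A(\sqrt{t-s}).\label{close}
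\end{gather}
\end{lemma}

\begin{proof}
Let $N$ be the supremum of the left side of \eqref{mass} over all $y$ and all
$s,t$ with $0<t-s\le\rho^2$. It is finite by \eqref{qual}. Fix $(s,y)$, and put
$S=A^{s,y}$ and $Z(t,x)=\gamma^S_{t,s}(y^{-1}x)$. Then $\HH_AZ=(A-S):X^2Z$.
Apply \eqref{duh} to $Z$ on $[s',t]$ and let $s'\downarrow s$. The probability
densities $Z(s')$ concentrate at $y$, and $\Gamma_A(t,x;\cdot)$ is bounded and
continuous near time $s$. So $P^A_{t,s'}Z(s')(x)\to\Gamma_A(t,x;s,y)$, and
\[
|\Gamma_A(t,x;s,y)-Z(t,x)|\le C\int_s^t\!\!\int\Gamma_A(t,x;\tau,z)\,
|A(\tau,z)-S(\tau)|\,|X^2Z(\tau,z)|\,dz\,d\tau .
\]
By Theorem~\ref{model},
$e^{d(z,y)/\rho}|X^2Z(\tau,z)|\le C(\tau-s)^{-1}\ee_{\sqrt{\tau-s}}(y^{-1}z)$.
We multiply by $e^{d(x,y)/\rho}\le e^{d(x,z)/\rho}e^{d(z,y)/\rho}$, integrate in
$x$ first, and use Lemma~\ref{osc}:
\[
\int|\Gamma_A(t,x;s,y)-Z(t,x)|\,e^{d(x,y)/\rho}dx\le CN\eta_A(\sqrt{t-s}).
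\]
Since $\int Z(t,x)e^{d(x,y)/\rho}dx\le C$, we get $N\le C+C\eps_1N$. Hence
$N\le C$, and both claims follow.
\end{proof}

Next we freeze at the point where the derivatives are evaluated. We write
$\|v\|_\psi=\sup_\G e^{-\psi}|v|$.

\begin{lemma}\label{point}
Let $f$ be regular. Let $u$ be a classical solution of $\HH_Au=f$ on an open
strip containing $[t-\sigma^2,t]\times\G$, with $u,Xu,X^2u$ bounded on the
latter set. Let $\psi$ be $\sigma^{-1}$-Lipschitz, and suppose that $f=0$ or
$\psi=0$. For $|I|=1,2$ put
\[
U_I(t,x)=\int\big(X^I\gamma^{A^{t,x}}_{t,t-\sigma^2}\big)(y^{-1}x)\,
u(t-\sigma^2,y)\,dy .
\]
Then $\|U_I(t)\|_\psi\le C\sigma^{-|I|}\|u(t-\sigma^2)\|_\psi$ and
\[
\|X^Iu(t)-U_I(t)\|_\psi\le C\sigma^{2-|I|}\Big(\eta_A(\sigma)
\sup_{t-\sigma^2\le\tau\le t}\|X^2u(\tau)\|_\psi+\eta_f(\sigma)\Big).
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $S=A^{t,x}$. Then $\HH_Su=f^{t,x}-F$, where
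$F=(A-S):X^2u-(f-f^{t,x})$. Write \eqref{duh} for $\HH_S$ on $[t-\sigma^2,t]$.
Keeping $S$ fixed, apply $X^I$, as \eqref{diff} allows, and evaluate at $x$. The
term $f^{t,x}$ contributes a function of time only, so
\[
X^Iu(t,x)-U_I(t,x)=\int_{t-\sigma^2}^t\int
(X^I\gamma^S_{t,\tau})(y^{-1}x)\,F(\tau,y)\,dy\,d\tau .
\]
For $0<t-\tau\le\sigma^2$, Theorem~\ref{model} gives
\[
e^{\psi(y)-\psi(x)}|X^I\gamma^S_{t,\tau}|(y^{-1}x)\le
C\sigma^{2-|I|}(t-\tau)^{-1}\ee_{\sqrt{t-\tau}}(y^{-1}x).
\]
The first claim follows by taking $\tau=t-\sigma^2$, and the second from
Lemma~\ref{osc} applied to $A$ and to $f$.
\end{proof}

\begin{proposition}\label{apriori}
Suppose $\eta_A(\rho_0)\le\eps_1$. Let $T=t-s>0$, $d=d(x,y)$ and
$L_T=1+\sqrt T/\rho_0$. Then, for $|I|\le2$,
\begin{gather*}
|X^I\Gamma_A(t,x;s,y)|\le CL_T^{Q+2}\,T^{-(Q+|I|)/2}e^{-d^2/(CT)},\\
\Gamma_A(t,x;s,y)\ge cL_T^{-\nu_0}\,T^{-Q/2}e^{-Cd^2/T}.
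\end{gather*}
\end{proposition}

\begin{proof}
\textsc{Step I: exponential bounds for short times.} Fix $\rho\le\rho_0$ and
$(s,y)$. Put $u=\Gamma_A(\cdot\,;s,y)$, $\psi=-d(\cdot,y)/\rho$ and
\[
K_j=\sup_{0<t-s\le\rho^2}(t-s)^{(Q+j)/2}\|X^ju(t)\|_\psi\qquad(j=0,1,2).
\]
These numbers are finite by \eqref{qual}. Lemma~\ref{point} with
$\sigma^2=(t-s)/2$ gives $K_1+K_2\le CK_0+C\eps_1K_2$, hence
$K_1+K_2\le CK_0$. On the other hand, for $0<\theta\le1$ and
$r=\theta\sqrt{t-s}$,
\[
u(t,x)\le r^{-Q}\int_{B(x,r)}u(t,z)\,dz+r\sup_{B(x,r)}|Xu(t)|.
\]
As $|\psi-\psi(x)|\le1$ on $B(x,r)$, \eqref{mass} yields
$K_0\le C\theta^{-Q}+C\theta K_1$. A small structural $\theta$ now gives
$K_0+K_1+K_2\le C$. In particular,
\begin{equation}\label{short}
|X^I\Gamma_A(s+\rho^2,x;s,y)|\le C\rho^{-|I|}\ee_\rho(y^{-1}x)
\qquad(|I|\le2,\ 0<\rho\le\rho_0).
\end{equation}

\textsc{Step II: upper bounds.} We optimize an exponential weight, as in Davies'
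method \cite{Da}; compare \cite[Prop.\,4.2]{DKL2}. Let
\[
\lambda=\frac d{2C_0T},\qquad
\frac1\rho=2\lambda+\frac2{\sqrt T}+\frac1{\rho_0}.
\]
By \eqref{short},
$\Gamma_A(s+\rho^2,z;s,y)\le C\rho^{-Q}e^{-\lambda d(z,y)}$. By the reproduction
formula and \eqref{expm},
$\Gamma_A(t-\rho^2,z;s,y)\le C\rho^{-Q}e^{C_0\lambda^2T-\lambda d(z,y)}$. We
integrate this against $|X^I\Gamma_A(t,x;t-\rho^2,z)|$, using \eqref{short} and
$\lambda\le1/(2\rho)$:
\[
|X^I\Gamma_A(t,x;s,y)|\le C\rho^{-Q-|I|}e^{C_0\lambda^2T-\lambda d}
=C\rho^{-Q-|I|}e^{-d^2/(4C_0T)} .
\]
Since $\rho^{-1}\le CT^{-1/2}(1+d/\sqrt T)L_T$, the upper bounds follow.

\textsc{Step III: lower bound.} Let $\rho=\min\{\rho_0,\sqrt{T/2}\}$ and
$v=\Gamma_A(s+\rho^2,\cdot\,;s,y)$. By \eqref{close},
$\int v\ge1-C\eps_1\ge1/2$. By \eqref{short}, $\int_{B(y,L\rho)}v\ge1/4$ for a
structural $L$. So $v(x_0)\ge\frac14(L\rho)^{-Q}$ at some $x_0\in B(y,L\rho)$.
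The gradient bound in \eqref{short} gives $v\ge c\rho^{-Q}$ on
$B(x_0,\theta\rho)$, for a structural $\theta\le1$. Lemma~\ref{spread} on the
interval $[s+\rho^2,t]$, whose length is at least $T/2$, yields
\[
\Gamma_A(t,x;s,y)\ge c\rho^{-Q}(\rho/\sqrt T)^{\nu_0}e^{-Cd(x,x_0)^2/T}.
\]
We conclude because $d(x,x_0)^2\le2d^2+L^2T$ and $1\le\sqrt T/\rho\le2L_T$.
\end{proof}

\subsection{Construction of the heat kernel}
Now let $A\in\KK$ be $\ML$-valued, with $\DD_A(R)\le\eps_0$ and $R<\infty$. For
$k\in\mathbb N$ let $A_k$ be the regularization of Lemma~\ref{approx} with
$\eps=1/k$, and let $\Gamma_k=\Gamma_{A_k}$. Each $A_k$ is $\ML$-valued. By
\eqref{etabound}, if $\eps_0$ and $\theta_0$ are small structural constants, then
\[
\eta_*(\rho):=\sup_k\eta_{A_k}(\rho)\quad\text{satisfies}\quad
\eta_*(\rho_0)\le\eps_1\ \text{ for }\rho_0:=\theta_0R,
\qquad\lim_{\rho\to0}\eta_*(\rho)=0 .
\]
So the preceding subsection applies to all the $\Gamma_k$, with the same
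constants. For $f\in\KK$ we define $f_k$ in the same way.

\begin{lemma}\label{equi}
Let $|I|\le2$.
\begin{enumerate}
\item Fix an open strip, $f\in\KK$ and $N>0$. Consider all $u$ which solve
$\HH_{A_k}u=f_k$ classically on the strip for some $k$, and satisfy
$|u|+|Xu|+|X^2u|\le N$ there. The functions $X^Iu$ are equicontinuous at each
point of the strip.
\item The functions $X^I\Gamma_k$ are equicontinuous in $(t,x;s,y)$ at each
point of $\{t>s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(t',x')\to(t,x)$, then $A_k^{t',x'}(\tau)-A_k^{t,x}(\tau)\to0$ for each
$\tau\ne t$, uniformly in $k$. Indeed, the $A_k$ are uniformly bounded and the
normalized indicators of the balls converge in $L^1$. By Theorem~\ref{model}, for
fixed $\tau$ the $L^1(\G)$-valued maps
\begin{equation}\label{maps}
(t,x)\mapsto\big(X^I\gamma^{A_k^{t,x}}_{t,\tau}\big)((\cdot)^{-1}x)\ \ (t>\tau),
\qquad
(s,y)\mapsto\gamma^{A_k^{s,y}}_{\tau,s}(y^{-1}\cdot)\ \ (s<\tau)
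\end{equation}
are therefore continuous, uniformly with respect to $k$.

(1) For $|I|=0$ it suffices to note that $Xu$ and $\partial_tu$ are uniformly
bounded. Let $|I|=1,2$. Fix $(t_0,x_0)$ and a small $\rho\le1$, and put
$\tau=t_0-\rho^2/2$. For $t$ near $t_0$, apply Lemma~\ref{point} with $\psi=0$
and $\sigma^2=t-\tau$. The functions $U_I$ are equicontinuous by \eqref{maps},
and $|X^Iu-U_I|\le C(N\eta_*(\rho)+\sup_k\eta_{f_k}(\rho))$. This bound tends to
$0$ with $\rho$.

(2) Equicontinuity in $(t,x)$, locally uniformly in $(s,y)$, follows from (1) and
Proposition~\ref{apriori}. For $(s,y)$ near $(s_0,y_0)$, put
$\tau=s_0+\rho^2/2$ with $\rho$ small, and write
\[
X^I\Gamma_k(t,x;s,y)=\int X^I\Gamma_k(t,x;\tau,z)\,\Gamma_k(\tau,z;s,y)\,dz .
\]
The first factor is bounded independently of $k$ and of small $\rho$. By
\eqref{close}, the second is within $C\eta_*(\rho)$, in $L^1$, of the second map
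in \eqref{maps}. Again we let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Properties (1) and (4) determine $\Gamma$. In particular $\Gamma$ does not depend
on $R$, and the case $R=\infty$ follows by letting $R\to\infty$. So let
$R<\infty$.

\textsc{Step I: the kernel on $\G$.} By Proposition~\ref{apriori} and
Lemma~\ref{equi}, we can pass to a subsequence along which $A_k\to A$ a.e.\ and
$\Gamma_k,X\Gamma_k,X^2\Gamma_k$ converge locally uniformly on $\{t>s\}$. By the
upper bounds, the convergence is locally uniform off the diagonal. Let $\Gamma$
be the limit, set equal to $0$ for $t\le s$. The identity
$\partial_t\Gamma_k=A_k:X^2\Gamma_k$ passes to the limit in the sense of
distributions off the pole. This proves (1), (3) and the first part of (2).
Dominated convergence gives (5). By \eqref{close},
$|\int\Gamma(t,x;s,y)\,dx-1|\le C\eta_*(\sqrt{t-s})$ for $0<t-s\le\rho_0^2$.
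Together with the upper bound, this gives the rest of (2).

For later use, note that \eqref{duh} holds for $\HH_A$ and $\Gamma$ when
$w\in\WW$ has compact support in $x$, because then $\HH_{A_k}w\to\HH_Aw$
boundedly and a.e.

\textsc{Step II: the Cauchy problem on $\G$.} We have
$|g(y)|\le Ne^{2\beta|x|^2+2\beta d(x,y)^2}$. If
$\beta T<\delta:=1/(4\mathbf c)$, the bounds (3) allow us to differentiate
$\int\Gamma(t,x;s,y)g(y)\,dy$ under the integral sign. This function is thus a
solution of class $\WW$, bounded by $CNe^{2\beta|x|^2}$. It takes the value $g$
continuously at $t=s$, by (3) and $\int\Gamma\,dy=1$.

Next let $V_k(t)=-\int_s^tP^{A_k}_{t,\tau}f_k(\tau)\,d\tau$. Then
$\HH_{A_k}V_k=f_k$ and $|V_k|\le(t-s)\|f\|_\infty$. By \eqref{diff}, $XV_k$ and
$X^2V_k$ are bounded on $(s,s+T]\times\G$, so
\[
N_k:=\sup_{s<t\le s+T}\min\{t-s,\rho_0^2\}\,\|X^2V_k(t)\|_\infty<\infty .
\]
Lemma~\ref{point} with $\psi=0$ and $\sigma^2=\frac12\min\{t-s,\rho_0^2\}$ gives
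\[
N_k\le CT\|f\|_\infty+C\eps_1N_k+C\rho_0^2\,\eta_{f_k}(\rho_0).
\]
Hence $\sup_kN_k<\infty$, by \eqref{etabound}. The same lemma then bounds $XV_k$
uniformly in $k$, away from $t=s$. The $V_k$ converge pointwise to the second
term $V$ in the formula for $u$. By Lemma~\ref{equi}, they converge locally
uniformly in the open strip together with $XV_k$ and $X^2V_k$. Thus $V\in\WW$,
$\HH V=f$ and $|V|\le(t-s)\|f\|_\infty$. Uniqueness follows from
Lemma~\ref{max}, and (4) is proved.

\textsc{Step III: general $M$.} We integrate over the fibres, as was done in
\cite{BiBo} for sums of squares. Let $\widehat A(t,z)=A(t,\pi z)$. After
dividing $\eps_0$ by $2\cdot3^Q$, Lemma~\ref{fibre}(2) allows us to apply Steps
I and II to $\widehat A$. Let $\widehat\Gamma$ be the resulting kernel. Since
$\widehat A$ is invariant under left translation by $h\in\G_o$, uniqueness gives
$\widehat\Gamma(t,hz;s,hw)=\widehat\Gamma(t,z;s,w)$. As $\G_o$ is unimodular,
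\[
\Gamma(t,\pi z;s,\pi w):=\int_{\G_o}\widehat\Gamma(t,z;s,hw)\,dh
=\int_{\G_o}\widehat\Gamma(t,hz;s,w)\,dh
\]
is well defined.

On a compact set where $(t,\pi z)\ne(s,\pi w)$, the quantity
$|t-s|+d(z,hw)^2$ has a positive lower bound independent of $h$. There the first
integrand and its derivatives $\widehat X_i$, $\widehat X_i\widehat X_j$,
$\partial_t$ are at most $Ke^{-|h|^2/K}$ for some $K$. This function is
integrable on $\G_o$ by Lemma~\ref{fibre}(3). So we may differentiate under the
integral sign, and \eqref{lift} gives (1) and the first part of (2). The bounds
(3) follow from those for $\widehat\Gamma$ and Lemma~\ref{fibre}(1),(3).

By \eqref{weil},
\[
\int_M\Gamma(t,\pi z;s,y)F(y)\,d\mu(y)
=\int_\G\widehat\Gamma(t,z;s,w)F(\pi w)\,dw,
\]
and the analogous identity holds for integration in the first space variable.
These identities give (5) and the rest of (2). They also show that, for $u$ as in
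(4), the lift $\widehat u$ is the solution on $\G$ with data $\widehat f$ and
$g\circ\pi$. Since $d_X(o,x)=\inf\{|z|:\pi z=x\}$, the growth conditions on $M$
and on $\G$ correspond to each other. This proves (4), including uniqueness.
\end{proof}

\section{Scale-invariant Harnack inequalities}\label{sec.Har}

We derive the Harnack inequality from the Gaussian bounds, in the spirit of Fabes
and Stroock \cite{FS}.

\begin{theorem}[Parabolic Harnack inequality]\label{harnack}
Under the assumptions of Theorem~\ref{main}, let $r_0>0$, $0<h_1<h_2<1$ and
$0<\vartheta<1$. There is a constant $K$, depending only on
$m,\kappa,\Lambda,h_1,h_2,\vartheta$ and $r_0/R$, with the following property.
Let $0<r\le r_0$ and $\Omega=(t_0-r^2,t_0)\times B_X(x_0,r)$. If
$u\in\WW(\Omega)\cap C(\overline\Omega)$ satisfies $u\ge0$ and $\HH u=0$, then
\[
\sup_{(t_0-h_2r^2,\,t_0-h_1r^2)\times B_X(x_0,\vartheta r)}u\le K\,u(t_0,x_0).
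\]
In particular, if $R=\infty$, one constant serves for all radii.
\end{theorem}

\begin{proof}
By \eqref{lift} we may assume $M=\G$, as in \cite{BB}. In this proof constants
may also depend on $r_0/R$, and all cylinders have closure in $\Omega$. For
$0<t-s\le r_0^2$ we have
\begin{equation}\label{size}
\Gamma(t,x;s,y)\le C\big(\sqrt{t-s}+d(x,y)\big)^{-Q}.
\end{equation}

\textsc{Step I.} Write $\QQ_\sigma=\QQ_\sigma(t,x)$. Let $\zeta$ be a smooth
cutoff equal to $1$ on $\QQ_{\sigma/2}$ and vanishing near the parabolic boundary
of $\QQ_\sigma$, with
$|X\zeta|^2+|X^2\zeta|+|\partial_t\zeta|\le C\sigma^{-2}$. Then
\begin{align*}
\HH(u^2\zeta^2)&=2\zeta^2\langle AXu,Xu\rangle+8u\zeta\langle AXu,X\zeta\rangle
+u^2\HH(\zeta^2)\\
&\ge u^2\big(\HH(\zeta^2)-8\langle AX\zeta,X\zeta\rangle\big).
\end{align*}
The last expression vanishes on $\QQ_{\sigma/2}$. So \eqref{duh} and \eqref{size}
give $u(t,x)^2\le C\sigma^{-Q-2}\iint_{\QQ_\sigma}u^2$. For
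$0<\rho<\rho'\le\sigma$, we apply this at the points of $\QQ_\rho$ with radius
$\rho'-\rho$. Young's inequality gives
\[
\sup_{\QQ_\rho}u\le\frac12\sup_{\QQ_{\rho'}}u
+C(\rho'-\rho)^{-Q-2}\iint_{\QQ_\sigma}u .
\]
By the iteration lemma,
\begin{equation}\label{submean}
u(t,x)\le C\sigma^{-Q-2}\iint_{\QQ_\sigma(t,x)}u .
\end{equation}

\textsc{Step II.} Suppose that
$[t-2\sigma^2,t]\times\overline{B(x,L\sigma)}\subset\Omega$, where $L>3$ will be
chosen. For $s\in[t-2\sigma^2,t-\sigma^2]$ let $g=\chi u(s,\cdot)$, with $\chi$
continuous and $\one_{B(x,2\sigma)}\le\chi\le\one_{B(x,3\sigma)}$. Let
$v=\int\Gamma(\cdot\,;s,y)g(y)\,dy$. The lower Gaussian bound gives
$v(t,x)\ge c\sigma^{-Q}\|g\|_{L^1}$. By \eqref{size},
$v\le C((L-3)\sigma)^{-Q}\|g\|_{L^1}$ on $[s,t]\times\partial B(x,L\sigma)$.
Lemma~\ref{max} yields
\[
u(t,x)\ge\big(c-C(L-3)^{-Q}\big)\sigma^{-Q}\|g\|_{L^1}
\ge\frac c2\,\sigma^{-Q}\int_{B(x,2\sigma)}u(s,y)\,dy
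\]
once $L$ is fixed large enough. Averaging in $s$ and using \eqref{submean}, we
get
\begin{equation}\label{link}
u(t-\sigma^2,x')\le Cu(t,x)\qquad\text{whenever }d(x,x')\le\sigma .
\end{equation}

\textsc{Step III.} Let $(t_*,x_*)$ be a point of the smaller cylinder in the
statement, and let $t_*+h_1r^2<t'<t_0$. Fix an integer
$k>\max\{1/h_1,\,1/(1-h_2),\,L^2/(1-\vartheta)^2\}$ and put
$\sigma^2=(t'-t_*)/k$. Divide a geodesic from $x_0$ to $x_*$ into $k$ equal parts
by points $x_j$. Then $d(x_j,x_{j+1})\le r/k\le\sigma$, and Step II applies at
$(t'-j\sigma^2,x_j)$ for $0\le j<k$. By \eqref{link},
$u(t_*,x_*)\le C^ku(t',x_0)$. Finally let $t'\uparrow t_0$.
\end{proof}

\begin{corollary}[Stationary Harnack inequality]
Suppose in addition that $A$ does not depend on $t$, and let $0<r\le r_0$. Let
$u\ge0$ solve $\sum a_{i,j}(x)X_iX_ju=0$ in $B_X(x_0,3r)$, with $u,Xu,X^2u$
continuous. Then $\sup_{B_X(x_0,r)}u\le K\inf_{B_X(x_0,r)}u$, where $K$ depends
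only on $m,\kappa,\Lambda$ and $r_0/R$.
\end{corollary}

\begin{proof}
Let $x,x'\in B_X(x_0,r)$. Apply Theorem~\ref{harnack} with $\vartheta=1/2$ on
$B_X(x_0,2r)$ and on $B_X(x,2r)$. With its constant $K'$, this gives
$u(x')\le K'u(x_0)\le(K')^2u(x)$.
\end{proof}

\section{Sharpness of the assumptions and of the bounds}\label{sec.sharp}

Here $M=\R^n$, $X_i=\partial_{x_i}$, and the coefficients do not depend on $t$.

\begin{proposition}
There is a continuous function $a:\R^n\to[1,2]$ such that the matrix
$a\,\mathrm{Id}$ belongs to $\KK$ but not to $\mathrm{DMO}_x$.
\end{proposition}

\begin{proof}
Take a nonzero $\chi\in C_0^\infty(B(0,1))$ with $0\le\chi\le1$. Put
$x_k=(2^{-k},0,\dots,0)$, $r_k=4^{-k}$, $\chi_k=\chi((\cdot-x_k)/r_k)$ and
$a=1+\sum_{k\ge3}\chi_k/k$. The balls $B(x_k,2^{-k-2})$ are disjoint and contain
$B(x_k,2r_k)$. So $\omega_a(x_k;r)\ge c/k$ for $r_k\le r\le2r_k$, and
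$\int_0^1\sup_x\omega_a(x;r)\,dr/r=\infty$.

On the other hand, $\omega_{\chi_k}(x;r)\le C\min\{r/r_k,r_k/r\}$, and
$\omega_{\chi_k}(x;r)=0$ for $r<|x-x_k|-r_k$. Hence
\[
\int_0^\infty\omega_{\chi_k}(x;r)\,\frac{dr}r\le
C\min\Big\{1,\frac{r_k}{|x-x_k|}\Big\}.
\]
For each $x$, this is at most $C2^{-k}$ for all indices $k$ but one. Splitting
the sum at $k=N$ gives $\DD_a(\rho)\le C4^N\rho+C/N$ for every $N\ge3$. Thus
$a\in\KK$.
\end{proof}

The next examples use the radial matrices of Gilbarg and Serrin \cite{GS}. That
continuity of the coefficients does not suffice for Gaussian bounds is
classical; see \cite{Ba,Es}.

\begin{proposition}
Let $n=2$ and $\Lambda=2$.
\begin{enumerate}
\item Let $\omega$ be a concave modulus of continuity with
$\int_0^1\omega(r)\,dr/r=\infty$. There is a matrix $A$ with modulus of
continuity $C\omega$ for which no kernel satisfies \emph{(1)--(3)} of
Theorem~\ref{main}, whatever the constants.
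\item There is a smooth Lipschitz matrix $A$ for which an upper bound
$\Gamma\le\Theta(\tau)\EE_a$, with any fixed $a>0$, forces
$\liminf_{\tau\to\infty}\tau^{-1/4}\Theta(\tau)>0$. There is another for which a
lower bound $\Gamma\ge\Theta(\tau)^{-1}\EE_a$ forces the same conclusion.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b$ be continuous on $[0,\infty)$, with $b(0)=0$ and $|b|\le1/2$. Put
\[
A(x)=\mathrm{Id}+b(|x|)\Big(\mathrm{Id}-\frac{x\otimes x}{|x|^2}\Big),\qquad
W(r)=\exp\int_1^r\frac{b(\rho)}\rho\,d\rho\le r^{1/2}+r^{-1/2}.
\]
In polar coordinates,
$rW\,(A:X^2u)=(rWu_r)_r+(1+b)Wr^{-1}u_{\theta\theta}$. Let $\Gamma$ satisfy
(1)--(3) of Theorem~\ref{main}, and integrate this identity for
$u=\Gamma(t,\cdot\,;0,y)$. The boundary terms vanish by the gradient bound and
because $rW\to0$ as $r\to0$. So the integral below is constant in $t$, and
letting $t\downarrow0$ we find
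\begin{equation}\label{cons}
\int_{\R^2}\Gamma(t,x;0,y)\,W(|x|)\,dx=W(|y|)\qquad(t>0,\ y\ne0).
\end{equation}

(1) Take $b=-\min\{\omega,1/2\}$. By concavity, $A$ has modulus $C\omega$. The
upper Gaussian bound makes the left side of \eqref{cons} bounded for $t=1$,
$|y|\le1$. But $W(r)\to\infty$ as $r\to0$, a contradiction.

(2) Take $b$ smooth, zero near $0$, and equal to $\mp1/2$ for $r\ge1$. For fixed
$y$, the integral $\int\EE_a(x,y,t)W(|x|)\,dx$ is comparable to $t^{\mp1/4}$ as
$t\to\infty$. Now \eqref{cons} gives the first claim with the upper sign, and the
second with the lower sign.
\end{proof}

\end{document}
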